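\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lems}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

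\title{Isomorphism classes of twisted group $C^*$-algebras\\ of free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the simple twisted group $C^*$-algebras of the free nilpotent groups up to isomorphism and up to Morita equivalence. For the group of class $2$ and rank $n$, the invariant is computed explicitly from the minors of order at most three of the parameter matrix of the two-cocycle. Omland asked whether the isomorphism classes are the $\GL(n,\Z)$-orbits of two-cocycles. We show that this fails for every $n\geq 3$. Nevertheless, for $n\geq 4$ almost every orbit is a full isomorphism class, and even a full Morita equivalence class. For $n=3$ almost every class consists of exactly two orbits.
\end{abstract}

\section*{Introduction}

The twisted group $C^*$-algebras of $\Z^2$ are the rotation algebras, and those of the discrete Heisenberg group are generated by three unitaries with
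\[
[U_1,U_2]=V_{12},\qquad [U_1,V_{12}]=\lambda_{1,12}I,\qquad [U_2,V_{12}]=\lambda_{2,12}I .
\]
In both families, two algebras are isomorphic exactly when an automorphism of the group carries one cohomology class to the other. See \cite{Rieffel,HKS} for the first family and Packer \cite{Packer-H} for the second.

These two groups are the smallest of the free nilpotent groups $G(m,n)$ of class $m\geq 1$ and rank $n\geq 2$. For $G(n)=G(2,n)$, the main theorem of Omland's paper \cite[Theorem~2.6]{Omland} classifies the two-cocycles up to similarity by $\frac13(n+1)n(n-1)$ parameters $\lambda_{i,jk}\in\TT$. The same paper decides which of the algebras $C^*(G(n),\sigma)$ are simple. It closes with the problem of classifying them up to isomorphism for $n\geq3$, and asks in particular whether the isomorphism classes are the orbits of $\GL(n,\Z)$ on $H^2(G(n),\TT)$.

Since then, Nosaka \cite{Nosaka} has given explicit two-cocycles for all $G(m,n)$, and the untwisted algebras have been shown to remember the group \cite{ER,Omland-S}. By the work of Eckhardt, Gillaspy and McKenney \cite{EM,EG}, the simple twisted algebras are determined by their Elliott invariants, as noted in \cite[Remark~5.6]{Omland}. To our knowledge, these invariants have not been computed for $G(n)$ with $n\geq 3$, and the question about orbits has remained open. In this paper we compute the invariants and answer the question. The closest precedents are the results of Elliott \cite{Elliott} and Phillips \cite{Phillips} on noncommutative tori, and of Eckhardt, Kleski and McKenney \cite{EKM} on a one-parameter family coming from $UT(4,\Z)$.

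Section~\ref{groups} sets up notation and states the classification theorem and the index formula on which we rely.

In Section~\ref{range} we determine the range $R(\sigma)$ of the canonical trace on $K_0(C^*(G(n),\sigma))$ for all $n$ and all $\sigma$. By Theorem~\ref{range-theorem}, it is generated by $1$ and certain integer combinations of minors of order at most three of the matrix of parameters.

Next, in Section~\ref{simple}, we classify the simple twisted group $C^*$-algebras of every $G(m,n)$. If $m\geq 3$, or if $m=2$ and $n\geq 4$, then Theorem~\ref{classification} says that simple algebras satisfy
\[
C^*(G(m,n),\sigma)\cong C^*(G(m,n),\sigma')\quad\Longleftrightarrow\quad R(\sigma)=R(\sigma').
\]
We deduce in Theorem~\ref{orbits} that $\Z^2$ and the Heisenberg group are the only groups $G(m,n)$ for which the isomorphism classes coincide with the orbits. For each $n\geq 3$ we exhibit infinitely many orbits in $H^2(G(n),\TT)$ that all give the same algebra.

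Finally, Section~\ref{generic} shows how much of the expected answer survives. Suppose that the real parameters of $\sigma$ satisfy no rational polynomial relation of degree at most six. For $n\geq 4$, Theorem~\ref{rigidity} states that the Morita equivalence class of $C^*(G(n),\sigma)$ determines the orbit of $\sigma$ among all two-cocycles. For $n=3$ there is exactly one more orbit, obtained by transposing the matrix of parameters. We do not solve the isomorphism problem for pairs of nonsimple algebras.

\section{The groups \texorpdfstring{$G(m,n)$}{G(m,n)} and their twisted group \texorpdfstring{$C^*$}{C*}-algebras}\label{groups}

Let $m\geq 1$ and $n\geq 2$. Let $F$ be the free group of rank $n$, with lower central series $F=\gamma_1\supseteq\gamma_2\supseteq\dotsb$, and put $G=G(m,n)=F/\gamma_{m+1}$. The groups $L_k=\gamma_k/\gamma_{k+1}$ are the homogeneous parts of the free Lie ring on $V=L_1=\Z^n$. The center of $G$ is $L_m$, and Hopf's formula gives $H_2(G,\Z)=L_{m+1}$. Under this identification, the two-torus spanned by a central element $w$ and an element with image $a\in V$ has class $[a,w]$.

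For $\mathbb K=\Z,\R,\CC$ we write
\[
X_{\mathbb K}=\Hom(L_{m+1},\mathbb K)=H^2(G,\mathbb K),\qquad\text{so that}\qquad H^2(G,\TT)=X_\R/X_\Z .
\]
Let $d=\rank L_{m+1}$, and let $t_1,\dotsc,t_d$ be the coordinates on $X_{\mathbb K}$ given by a basis of $L_{m+1}$. For $\theta\in X_\R$, choose a two-cocycle $\sigma_\theta$ in the class $e^{2\pi i\theta}$ and set
\[
A_\theta=C^*(G,\sigma_\theta),\qquad R(\theta)=\tau_*(K_0(A_\theta)),
\]
where $\tau$ is the canonical trace. Every twisted group $C^*$-algebra of $G$ is isomorphic to some $A_\theta$.

The standard action of $\GL(n)$ on $V^*$ induces a representation $\rho$ on $X_{\mathbb K}$, and the image of $\operatorname{Aut}G$ in $\GL(X_\Z)$ is $\rho(\GL(n,\Z))$. We say that $\theta'$ lies in the \emph{orbit} of $\theta$ if $\theta'\in\rho(g)\theta+X_\Z$ for some $g\in\GL(n,\Z)$. In that case $A_\theta\cong A_{\theta'}$.

The finite conjugacy classes of $G$ are central. Hence, by Packer's criterion \cite[Theorem~1.7]{Packer-N}, $A_\theta$ is simple if and only if no nonzero $w\in L_m$ satisfies $\theta([V,w])\subseteq\Z$, and then $\tau$ is its only tracial state. In particular, $A_\theta$ is simple whenever $1,t_1(\theta),\dotsc,t_d(\theta)$ are linearly independent over $\Q$.

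A simple $A_\theta$ is generated by an irreducible representation of $G(m+1,n)$. It therefore has finite nuclear dimension \cite{EM} and satisfies the UCT \cite{EG}. So \cite{Winter,Rordam} and the classification theorem \cite[Corollary~D]{TWW} give the following.

\begin{theorem}\label{known-classification}
If $A_\theta$ is simple, then every class of positive trace in $K_0(A_\theta)$ is represented by a projection. The simple algebras $A_\theta$, and the nonzero unital corners of their matrix algebras, are determined up to isomorphism by the invariant $(K_0,[1],\tau_*,K_1)$, where $\tau$ denotes the unique tracial state.
\end{theorem}

Let $M=BG$ be the compact nilmanifold with fundamental group $G$, and let $K_*(M)$ be its $K$-homology. The group $G$ is amenable and of polynomial growth, and $\sigma_\theta$ lifts to a real class. The twisted Baum--Connes isomorphism and the twisted $L^2$-index theorem then take the following form.

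\begin{theorem}[see Mathai \cite{Mathai}]\label{known-index}
For every $\theta\in X_\R$ there is an isomorphism $\mu_\theta\colon K_*(M)\to K_*(A_\theta)$ that takes the class of a point to $[1]$ and satisfies
\[
\tau_*(\mu_\theta(x))=p_x(\theta):=\langle e^{\theta},\ch x\rangle\qquad\text{for all }x\in K_0(M).
\]
\end{theorem}

Other conventions replace $e^\theta$ by $e^{-\theta}$, which amounts to composing $\mu_\theta$ with complex conjugation on $K_*(M)$. We set
\[
\cP=\{p_x : x\in K_0(M)\}\subseteq\Q[t_1,\dotsc,t_d].
\]
This is a free abelian group of finite rank, and $R(\theta)=\{p(\theta):p\in\cP\}$.

\begin{lemma}\label{basic}
The group $\cP$ has the following properties.
\begin{enumerate}
\item[(i)] Its elements take integer values on $X_\Z$.
\item[(ii)] The space $\Q\cP$ is spanned by the homogeneous polynomials $\langle\theta^k/k!,h\rangle$ with $k\geq0$ and $h\in H_{2k}(M,\Q)$, and it is stable under partial derivatives. In particular, $\CC\cP$ is graded and stable under translations.
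\item[(iii)] If $k\leq 3$ and $h\in H_{2k}(M,\Z)$, then some element of $\cP$ equals $\langle\theta^k/k!,h\rangle$ up to terms of degree less than $k$.
\item[(iv)] The elements of $\cP$ of degree at most one form the group $\Z+\Z t_1+\dots+\Z t_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta\in X_\Z$, then $e^\theta$ is the Chern character of a line bundle, and $p_x(\theta)$ is the index pairing of this bundle with $x$. This gives (i). Part (ii) holds because $\ch$ is a rational isomorphism and differentiation in the direction $\eta$ replaces $h$ by $\eta\cap h$.

For (iii), recall that $H_1(M,\Z)$ and $H_3(M,\Z)$ are free, the latter by Igusa and Orr \cite[Corollaries~5.5 and~6.5]{IO}. The differentials of the Atiyah--Hirzebruch spectral sequence for $K_*(M)$ have finite image. By induction on the page, all differentials ending in the columns $1$ and $3$ therefore vanish. Hence $h$ is a permanent cycle, and there is a class $x$, coming from the $2k$-skeleton, for which $\ch x$ equals $h$ up to terms of lower degree. Finally, (iv) follows from (i) and (iii).
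\end{proof}

We will also use the free nilpotent Lie ring $\fn=L_1\oplus\dots\oplus L_m$. By Nomizu's theorem \cite{Nomizu}, the invariant forms on $M$ give a ring isomorphism $H^*(\fn,\R)\cong H^*(M,\R)$. Assigning \emph{weight} $j$ to $L_j$ grades the homology and cohomology of $\fn$, and $H^2(\fn,\R)$ has weight $m+1$. Thus $\theta^k$ annihilates every class in $H_{2k}(\fn,\R)$ of weight different from $k(m+1)$.

\section{The range of the trace on \texorpdfstring{$K_0(C^*(G(n),\sigma))$}{K0(C*(G(n),sigma))}}\label{range}

In this section $m=2$, so that $d=\frac13(n+1)n(n-1)$. Write $W=L_2=\Lambda^2V$. We identify $\theta$ with the bilinear form $T(a,w)=\theta([a,w])$ on $V\times W$. The forms that occur are those satisfying
\begin{equation}\label{jacobi}
T(a,[b,c])+T(b,[c,a])+T(c,[a,b])=0 .
\end{equation}
If $e_1,\dotsc,e_n$ is the standard basis of $V$ and $t_{i,jk}=T(e_i,[e_j,e_k])$, then $\lambda_{i,jk}=e^{2\pi it_{i,jk}}$ are the parameters used in \cite{Omland}.

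Define $\partial\colon\Lambda^rV\otimes\Lambda^sW\to\Lambda^{r-2}V\otimes\Lambda^{s+1}W$ by
\[
\partial(a_1\wedge\dots\wedge a_r\otimes\omega)=\sum_{i<j}(-1)^{i+j}\,a_1\wedge\dotsb\widehat{a_i}\dotsb\widehat{a_j}\dotsb\wedge a_r\otimes[a_i,a_j]\wedge\omega ,
\]
and let $Z_k$ be the kernel of $\partial$ on the lattice $\Lambda^kV\otimes\Lambda^kW$. To each $z$ in this lattice we associate a polynomial $\Delta_z$, depending linearly on $z$, by
\[
\Delta_z(\theta)=\det\big(T(a_i,w_j)\big)_{i,j=1}^k\qquad\text{for }z=a_1\wedge\dots\wedge a_k\otimes w_1\wedge\dots\wedge w_k .
\]
Thus $\Delta_z$ is an integer combination of $k\times k$ minors of the matrix $(t_{i,jk})$. Put $\cP_k=\{\Delta_z:z\in Z_k\}$. In particular, $\cP_0=\Z$, and $\cP_1$ is generated by the entries $t_{i,jk}$.

\begin{theorem}\label{range-theorem}
For every $n\geq 2$ we have $\cP=\Z\oplus\cP_1\oplus\cP_2\oplus\cP_3$. Consequently, for every $\theta\in X_\R$,
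\[
R(\theta)=\Z+\sum_{i,\;j<k}\Z\,t_{i,jk}+\{\Delta_z(\theta):z\in Z_2\}+\{\Delta_z(\theta):z\in Z_3\}.
\]
\end{theorem}

We postpone the proof to Section~\ref{range-proof} and first look at the smallest new case.

\begin{example}\label{rank-three}
Let $n=3$. In the basis $[e_2,e_3],[e_3,e_1],[e_1,e_2]$ of $W$,
\[
T=\begin{pmatrix}t_{1,23}&-t_{1,13}&t_{1,12}\\ t_{2,23}&-t_{2,13}&t_{2,12}\\ t_{3,23}&-t_{3,13}&t_{3,12}\end{pmatrix},
\]
condition \eqref{jacobi} reads $\tr T=0$, and $\rho(g)T=\det(g)\,gTg^{-1}$. The lattice $\Lambda^2V\otimes\Lambda^2W$ can be identified with $M_3(\Z)$ in such a way that $\partial=\pm\tr$ and $\Delta_z=\tr(z\operatorname{adj}T)$. Since $\operatorname{adj}T-T^2$ is a scalar matrix when $\tr T=0$, the group $\cP$ consists of the polynomials
\[
c_0+\tr(z_1T)+\tr(z_2T^2)+c_3\det T,\qquad c_0,c_3\in\Z,\quad z_1,z_2\in\mathfrak{sl}_3(\Z).
\]
It has rank $18$ and is invariant under the transposition $T\mapsto T^t$, which we also denote by $\theta\mapsto\theta^t$.

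For $n>3$, the determinant of the corresponding $3\times3$ submatrix still belongs to $\cP_3$. Hence $\cP_3\neq 0$ for all $n\geq 3$.
\end{example}

\subsection{Proof of \texorpdfstring{Theorem~\ref{range-theorem}}{Theorem 2.1}}\label{range-proof}

We first prove the theorem rationally, and then show that both sides consist of all the integer-valued polynomials in their rational span.

Up to signs, $\partial$ is the Chevalley--Eilenberg differential of $\fn=V\oplus W$. The chains of degree $2k$ and weight $3k$ are exactly $\Lambda^kV\otimes\Lambda^kW$. By \eqref{jacobi}, the invariant two-form $T$ on $M$ is closed. It represents $\theta$, since it has the right periods on the two-tori that generate $H_2(M,\Z)$. Moreover,
\begin{equation}\label{pairing}
\langle T^{\wedge k}/k!,z\rangle=\pm\Delta_z(\theta),
\end{equation}
with a sign depending only on $k$. In particular, $\Delta_z=0$ if $z$ is a boundary.

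\begin{lems}\label{rational}
We have $\Q\cP=\bigoplus_{k=0}^3\Q\cP_k$.
\end{lems}

\begin{proof}
By Lemma~\ref{basic}(ii), Nomizu's theorem and \eqref{pairing}, the groups $\cP$ and $\bigoplus_{k\geq0}\cP_k$ have the same real span. As they consist of rational polynomials, they have the same rational span.

By Sigg's theorem \cite{Sigg}, $H_i(\fn,\CC)$ is the sum of the Schur modules $S_\lambda(V\otimes\CC)$ over the self-conjugate partitions $\lambda$ with $|\lambda|+\delta(\lambda)=2i$. Here $\delta(\lambda)$ is the number of diagonal boxes, and the summand $S_\lambda$ has weight $|\lambda|$. If $i=2k$ and $|\lambda|=3k$, then $\delta(\lambda)=k$, and hence $k^2\leq 3k$. Therefore $\cP_k=0$ for $k>3$.
\end{proof}

\begin{lems}\label{lifting}
If $k\leq 3$ and $z\in Z_k$, then some element of $\cP$ equals $\Delta_z$ up to terms of degree less than $k$.
\end{lems}

\begin{proof}
The manifold $M$ is a principal bundle over the torus $BV$ with fiber the torus $BW$, and its Chern class is the bracket $\Lambda^2V\to W$, up to sign. Its integral Serre spectral sequence therefore has $E^2_{r,s}=\Lambda^rV\otimes\Lambda^sW$ and $d^2=\pm\partial$. So $d^2z=0$. The only other differential that could be nonzero on $z$ is $d^3$, for $k=3$. Its target $E^3_{0,5}$ is zero, because $\partial$ maps $\Lambda^2V\otimes\Lambda^4W$ onto $\Lambda^5W$.

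Hence $z$ is represented by an integral $2k$-cycle $h$ lying over the $k$-skeleton of the base. The form $T^{\wedge k}/k!$ has degree $k$ along the base, so it vanishes over the $(k-1)$-skeleton. Its integral over $h$ is thus computed on the products of $k$-cells and $k$-tori that make up $z$, and equals $\pm\Delta_z(\theta)$. Now apply Lemma~\ref{basic}(iii).
\end{proof}

The next lemma excludes denominators. Its proof is a graded Lie algebra version of the cup product reduction of Eilenberg and MacLane \cite{EML}.

\begin{lems}\label{saturation}
Let $k\geq1$ and $f\in\Q\cP_k$. If all partial derivatives of $f$ of order $k$ with respect to $t_1,\dotsc,t_d$ are integers, then $f\in\cP_k$.
\end{lems}

\begin{proof}
Let $N\geq 1$ be minimal such that $Nf=\Delta_z$ for some $z\in Z_k$, and suppose that a prime $\ell$ divides $N$. Differentiating \eqref{pairing} $k$ times gives
\begin{equation}\label{divisible}
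\langle\eta_1\wedge\dots\wedge\eta_k,z\rangle\equiv 0\pmod\ell\qquad\text{for all }\eta_1,\dotsc,\eta_k\in X_\Z .
\end{equation}
We claim that $z$ is a boundary modulo $\ell$.

Let $\FF=\Z/\ell\Z$, and let $U$ be the enveloping algebra of $\fn\otimes\FF$, graded by weight. Multiplication $U\otimes V\to U$ gives an exact sequence of graded $U$-modules
\[
0\longrightarrow J\longrightarrow U\otimes V\longrightarrow U\longrightarrow\FF\longrightarrow 0,
\]
with class $\chi\in H^2(\fn,J)$. Since $U$ agrees with the tensor algebra in weights at most two, $J$ is concentrated in weights at least three.

Tensor this sequence over $\FF$ with any $U$-module $Y$. The two middle terms remain free, so the two connecting maps are injective in positive degrees. Up to sign, their composite is the cap product
\[
\chi\cap{}\colon H_{j+2}(\fn,Y)\longrightarrow H_j(\fn,J\otimes Y),\qquad j\geq 0 .
\]
By iteration, the cap product with $\chi^k$ is a weight-preserving injection of $H_{2k}(\fn,\FF)$ into $H_0(\fn,J^{\otimes k})$. The part of weight $3k$ of the target is $J_3^{\otimes k}$, where $J_3$ is the part of $J$ of weight three.

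A linear functional on $J_3$ defines a module map $J\to\FF$, which sends $\chi$ to a class of weight three in $H^2(\fn,\FF)$. Thus the coordinates of $\chi^k\cap[z]$ are pairings of $z$ with $k$-fold products of such classes. A class of weight three is an $\FF$-valued bilinear form on $V\times W$ satisfying \eqref{jacobi}. In other words, it is an element of $\Hom(L_3,\FF)$, and so it lifts to $X_\Z$. By \eqref{divisible} we get $\chi^k\cap[z]=0$, which proves the claim.

We can now write $z=\partial y+\ell z'$ with integral chains $y$ and $z'$. Then $z'\in Z_k$ and $(N/\ell)f=\Delta_{z'}$, contrary to the minimality of $N$.
\end{proof}

To finish the proof of Theorem~\ref{range-theorem}, let $\mathcal I$ be the group of polynomials in $\Q\cP$ that take integer values on $X_\Z$. It contains both $\cP$ and $\bigoplus_k\cP_k$. Let $f\in\mathcal I$ have degree $k$. Its derivatives of order $k$ coincide with its finite differences of order $k$, so they are integers. By Lemmas~\ref{rational} and~\ref{saturation}, we have $k\leq 3$ and the leading part of $f$ belongs to $\cP_k$. By Lemma~\ref{lifting}, it is also the leading part of an element of $\cP$. Induction on $k$ gives $\cP=\mathcal I=\bigoplus_k\cP_k$. \qed

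\section{Classification of the simple algebras \texorpdfstring{$C^*(G(m,n),\sigma)$}{C*(G(m,n),sigma)}}\label{simple}

We return to arbitrary $m$. The class of a point generates a direct summand of $K_0(M)$. Choose $x_1,\dotsc,x_b$ that complete it to a basis of $K_0(M)$ modulo torsion, and define
\[
\Xi(\theta)=\big(p_{x_1}(\theta),\dotsc,p_{x_b}(\theta)\big)\in(\R/\Z)^b .
\]
We may regard $\Xi(\theta)$ as a surjection $\Z^b\to R(\theta)/\Z$. The target is a finitely generated subgroup of $\R/\Z$, so its torsion subgroup is cyclic.

\begin{lemma}\label{surjections}
The surjective homomorphisms $\Z^b\to\Z^r\oplus\Z/q\Z$, where $q\geq 1$, fall into finitely many $\GL(b,\Z)$-orbits. There is at most one orbit if $q=1$ or $b\geq r+2$.
\end{lemma}

\begin{proof}
Lifts of the standard basis of $\Z^r$, together with a basis of the preimage of $\Z/q\Z$, form a basis of $\Z^b$. So we may assume that $r=0$, and then only the last case needs an argument. The Euclidean algorithm brings a surjection to the form $(a,0,\dotsc,0)$ with $a$ invertible modulo $q$. If $b\geq 2$, elementary operations turn this into $(a,1,0,\dotsc,0)$ and then into $(0,1,0,\dotsc,0)$.
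\end{proof}

\begin{theorem}\label{classification}
Suppose that $A_\theta$ and $A_{\theta'}$ are simple.
\begin{enumerate}
\item[(i)] They are Morita equivalent if and only if $R(\theta')=cR(\theta)$ for some $c>0$.
\item[(ii)] They are isomorphic if and only if $\Xi(\theta')\in\GL(b,\Z)\,\Xi(\theta)$.
\item[(iii)] Assume that $m\geq 3$, or that $m=2$ and $n\geq 4$, or that $R(\theta)\cap\Q=\Z$. Then they are isomorphic if and only if $R(\theta)=R(\theta')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are formal consequences of Theorems~\ref{known-classification} and~\ref{known-index}. We use the latter to identify the $K$-groups of both algebras with $K_*(M)$, and we denote the two traces by $\tau$ and $\tau'$.

(i) A Morita equivalence gives an isomorphism of the $K_0$-groups under which the unique traces correspond up to a positive factor. Conversely, suppose that $R(\theta')=cR(\theta)$. The two ranges are free, so they split off from $K_0(M)$. The kernels of $\tau_*$ and $\tau'_*$ have the same rank and the same torsion subgroup. Hence there is an automorphism $\varphi$ of $K_0(M)$ with $\tau'_*\circ\varphi=c\tau_*$. The class $\varphi[1]$ has trace $c>0$, so it is represented by a projection $e\in M_k(A_{\theta'})$ for some $k$. By Theorem~\ref{known-classification}, $A_\theta\cong eM_k(A_{\theta'})e$.

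(ii) An isomorphism of the algebras induces an automorphism of $K_0(M)$ that fixes $[1]$ and intertwines the traces. Dividing by $\Z[1]$ and by torsion gives the required matrix. Conversely, suppose that $p_{x_i}(\theta)=k_i+\sum_js_{ij}p_{x_j}(\theta')$ with $k_i\in\Z$ and $(s_{ij})\in\GL(b,\Z)$. The automorphism of $K_0(M)$ that fixes $[1]$ and the torsion, and sends $x_i$ to $k_i[1]+\sum_js_{ij}x_j$, intertwines the traces. So Theorem~\ref{known-classification} applies.

(iii) Equality of the ranges is clearly necessary. Write $R(\theta)/\Z\cong\Z^r\oplus\Z/q\Z$. If $R(\theta)\cap\Q=\Z$, then $q=1$, and we conclude by (ii) and Lemma~\ref{surjections}. In the other cases we will show that the kernel of $x\mapsto p_x$ has rank at least two. Then $b-r=\rank\ker\tau_*\geq 2$, and the same argument applies.

It is enough to find two independent classes in some $H_{2k}(\fn,\R)$ whose weight exceeds $k(m+1)$. A free nilpotent Lie algebra is a graded retract of any one of the same class and larger rank. So it suffices to treat $(m,n)=(2,4)$, and $n=2$ with $m\geq 3$. Put
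\[
\ell_j=\rank L_j,\qquad \nu=\sum_{j=1}^m\ell_j,\qquad\kappa=\sum_{j=1}^mj\ell_j,
\]
and
\[
\varepsilon=\kappa-\tfrac{m+1}{2}\,\nu=\sum_{j\leq m/2}\big(\tfrac{m+1}2-j\big)(\ell_{m+1-j}-\ell_j).
\]
We use Poincar\'e duality. If $\nu$ is even, then $H_{\nu-2}$ has dimension $d\geq2$ and weight $\kappa-(m+1)$, which exceeds $\frac{\nu-2}2(m+1)$ by $\varepsilon$. If $\nu$ is odd, then $H_{\nu-1}$ has dimension $n\geq 2$ and weight $\kappa-1$, which exceeds $\frac{\nu-1}2(m+1)$ by $\varepsilon+\frac{m-1}2$.

For $(m,n)=(2,4)$ we have $\varepsilon=1$. For $n=2$ the sequence $\ell_j=2,1,2,3,6,\dotsc$ is nondecreasing from its second term on, since bracketing with a generator is injective on $L_j$ for $j\geq2$. Hence $\varepsilon>0$ for $m\geq 4$. For $m=3$ we have $\varepsilon=0$ and $\nu=5$. The excess is positive in every case.
\end{proof}

\begin{example}\label{transpose}
Theorems~\ref{range-theorem} and~\ref{classification} together give an explicit criterion for every $G(n)$. For $n\geq4$ one compares the two groups given by Theorem~\ref{range-theorem}. For $n=2$ we can take $\Xi(\theta)=(t_{1,12},t_{2,12})$, and we recover the simple case of Packer's theorem.

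For $n=3$, the manifold $M$ has dimension six, so $K_0(M)$ has rank $1+8+8+1=18$. By Example~\ref{rank-three}, $K_0(M)$ modulo torsion is isomorphic to $\cP$. Thus $b=17$, and we can take as the coordinates of $\Xi(\theta)$ the numbers
\[
T_{ij},\quad (T^2)_{ij}\quad(i\neq j),\qquad T_{ii},\quad (T^2)_{ii}-(T^2)_{33}\quad(i=1,2),\qquad\det T .
\]
Transposition permutes these. Hence $A_\theta\cong A_{\theta^t}$ whenever both algebras are simple.
\end{example}

We can now answer the question from \cite[Section~5]{Omland}, for all classes and ranks.

\begin{theorem}\label{orbits}
The isomorphism classes of the twisted group $C^*$-algebras of $G(m,n)$ coincide with the orbits if and only if $(m,n)$ is $(1,2)$ or $(2,2)$. Apart from these two cases and $(1,3)$, there are infinitely many orbits that give one and the same simple algebra.

More precisely, let $\alpha=2^{1/(d+1)}$ and
\[
\Omega=\GL(d,\Z)\cdot(\alpha,\alpha^2,\dotsc,\alpha^d)\subseteq X_\R .
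\]
If $m=2$ and $n\geq 3$, then $\Omega$ meets infinitely many orbits, and the algebras $A_\theta$ with $\theta\in\Omega$ are simple and mutually isomorphic.
\end{theorem}

\begin{proof}
The two affirmative cases are the results of \cite{Rieffel,HKS,Packer-H} recalled in the introduction.

The numbers $1,\alpha,\dotsc,\alpha^d$ form a basis of the ring $\mathcal O=\Z[\alpha]$. Therefore $A_\theta$ is simple for all $\theta\in\Omega$, the group $\GL(d,\Z)$ acts freely on $\Omega$, and distinct points of $\Omega$ are distinct modulo $X_\Z$. The orbits meeting $\Omega$ thus correspond to the cosets of $\rho(\GL(n,\Z))$ in $\GL(d,\Z)$. If $d>n$, there are infinitely many cosets. Indeed, a subgroup of finite index in $\SL(d,\Z)$ is Zariski dense in $\SL(d,\CC)$, whereas $\dim\rho(\GL(n,\CC))\leq n^2<d^2-1$.

We have $d>n$ outside the three listed cases. For $m=1$ this follows from $d=\binom n2$. For $m\geq2$ and $n\geq 3$, the $n(n-1)$ elements $(\ad e_i)^me_j$ with $i\neq j$ are independent. For $m\geq 3$ and $n=2$, we have $d\geq\rank L_4=3$.

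Let $\theta\in\Omega$. If $m=2$, then $R(\theta)=\mathcal O$ by Theorem~\ref{range-theorem}. Since $\mathcal O\cap\Q=\Z$, all these algebras are isomorphic by Theorem~\ref{classification}(iii). For general $m$, let $N$ be a common denominator for the coefficients of the polynomials in $\cP$. Then $\mathcal O\subseteq R(\theta)\subseteq N^{-1}\mathcal O$, using Lemma~\ref{basic}(iv), which leaves finitely many possibilities for $R(\theta)$. By Lemma~\ref{surjections} and Theorem~\ref{classification}(ii), $\Omega$ yields finitely many isomorphism classes. If $d>n$, one of them contains infinitely many orbits.

Finally, let $(m,n)=(1,3)$. Here we can take $\Xi(\theta)=\theta$, so $A_\theta\cong A_{-\theta}$ for $\theta\in\Omega$, as is known from \cite{Phillips}. But $\det\rho(g)=\det(g)^2=1$ for $g\in\GL(3,\Z)$, so $-\theta$ does not lie in the orbit of $\theta$.
\end{proof}

\section{Rigidity of \texorpdfstring{$C^*(G(n),\sigma)$}{C*(G(n),sigma)} for generic two-cocycles}\label{generic}

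Let $m=2$ and $n\geq 3$. The isomorphisms in Theorem~\ref{orbits} come from polynomial relations among the parameters. We call $\theta\in X_\R$ \emph{generic} if no nonzero polynomial in $\Q[t_1,\dotsc,t_d]$ of degree at most six vanishes at $\theta$. This depends only on the class of $\theta$ in $H^2(G(n),\TT)$, and the generic classes form a dense $G_\delta$-set of full Haar measure.

\begin{theorem}\label{rigidity}
Let $\theta\in X_\R$ be generic and let $\theta'\in X_\R$ be arbitrary. Then the following three conditions are equivalent.
\begin{enumerate}
\item[(i)] $A_\theta$ and $A_{\theta'}$ are Morita equivalent.
\item[(ii)] $A_\theta$ and $A_{\theta'}$ are isomorphic.
\item[(iii)] $\theta'$ lies in the orbit of $\theta$, or $n=3$ and $\theta'$ lies in the orbit of $\theta^t$.
\end{enumerate}
For $n=3$, the orbits of $\theta$ and $\theta^t$ are distinct.
\end{theorem}

The proof occupies Section~\ref{rigidity-proof}. Note the contrast with the irrational rotation algebras, where each Morita equivalence class contains infinitely many nonisomorphic rotation algebras \cite{Rieffel}.

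\begin{remark}
Theorem~\ref{rigidity} does not extend to all groups of higher class. For $G(3,2)$, the manifold $M$ has dimension five and $H_4(\fn,\R)$ has weight $9\neq 8$. Hence $R(\theta)=\Z+\theta(L_4)$. By Theorem~\ref{classification}(iii), the algebra $A_\theta$ is then unchanged by the action of the whole group $\GL(X_\Z)=\GL(3,\Z)$ for almost every $\theta$. We do not know for which groups of class $m\geq3$ a version of the theorem holds.

Our results decide whether $C^*(G(n),\sigma)\cong C^*(G(n),\sigma')$ whenever at least one of the two algebras is simple. For $n\geq 3$, the case of two nonsimple algebras remains open.
\end{remark}

\subsection{Proof of \texorpdfstring{Theorem~\ref{rigidity}}{Theorem 4.1}}\label{rigidity-proof}

A Morita equivalence will give a rational self-map of $X_\CC$ whose derivative preserves the quadrics $\cP_2$. We show that such a map is affine by Cartan's method of prolongation, as in the usual proof of Liouville's theorem on conformal maps. Related uses of this method for graded systems of polynomials can be found in \cite{FH}.

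In this subsection $V$ and $W$ are complexified, so that $X_\CC\subseteq V^*\otimes\Lambda^2V^*$. Consider the cone
\[
C=\{x\otimes(x\wedge y):x,y\in V^*\}\subseteq X_\CC .
\]
It spans $X_\CC$, since $X_\CC=S_{(2,1)}(V^*)$ is an irreducible $\GL(n,\CC)$-module. Its projectivization is the variety of flags $\ell\subset\Pi\subseteq V^*$ with $\dim\ell=1$ and $\dim\Pi=2$, in the Segre--Pl\"ucker embedding. In particular, $C$ is irreducible of dimension $2n-2$.

\begin{lems}\label{zero-set}
The set of common zeros of $\cP_2$ in $X_\CC$ is $C$.
\end{lems}

\begin{proof}
The bilinear forms in $C$ have rank at most one, so their $2\times 2$ minors vanish. Conversely, let $T\neq0$ be a common zero, and put $V_0=\{a\in V:T(a,W)=0\}$. For all $a,b\in V$ and $w\in W$, the chain $a\wedge b\otimes[a,b]\wedge w$ is a cycle. The vanishing of the corresponding minors says that
\[
T(a,[a,b])\,b-T(b,[a,b])\,a\in V_0\qquad\text{for all }a,b\in V.
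\]
The polynomial $T(a,[a,b])$ is not identically zero. Otherwise $T(a,[b,c])$ would be alternating, and \eqref{jacobi} would give $3T=0$. Hence a general plane in $V$ meets $V_0$ nontrivially, and so $V_0$ is a hyperplane. Thus $T=x\otimes\omega$ with $x\in V^*$ and $\omega\in\Lambda^2V^*$. Now \eqref{jacobi} reads $x\wedge\omega=0$, so $\omega=x\wedge y$ for some $y$.
\end{proof}

Let $\Gamma=\{h\in\GL(X_\CC):hC=C\}$. The next lemma amounts to the classical description of the automorphisms of a flag variety, and we include the short argument.

\begin{lems}\label{stabilizer}
If $n\geq4$, then $\Gamma=\rho(\GL(n,\CC))$. If $n=3$, then $\rho(\GL(3,\CC))$ has index two in $\Gamma$, and transposition represents the other coset.
\end{lems}

\begin{proof}
The members of a linear space of tensors of rank at most one share their left factor or their right factor. Hence the maximal linear subspaces of $C$ are
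\[
C_\ell=\ell\otimes(\ell\wedge V^*)\qquad\text{and}\qquad C^\Pi=\Pi\otimes\Lambda^2\Pi,
\]
of dimensions $n-1$ and $2$. The intersection $C_\ell\cap C^\Pi$ is nonzero exactly when $\ell\subset\Pi$, and then it is the line corresponding to this flag.

Let $h\in\Gamma$. If $n\geq4$, then $h$ preserves both families for dimension reasons. If $n=3$, the families are disjoint closed connected subsets of a Grassmannian, so $h$ preserves or interchanges them. Transposition interchanges them, while each $\rho(g)$ preserves them. It remains to show that $h\in\rho(\GL(n,\CC))$ if $h$ preserves both.

Such an $h$ permutes the fibers of the projection $(\ell,\Pi)\mapsto\ell$. It therefore induces an automorphism of the variety $\mathbb P(V^*)$, which is necessarily projective linear. After composing $h$ with some $\rho(g)$, we may assume that it preserves each $C_\ell$. By the incidence relation it then preserves each $C^\Pi$, and hence each line in $C$ through the origin. Since $C$ is irreducible and spans $X_\CC$, it follows that $h$ is a scalar. Every scalar has the form $\rho(\lambda I)=\lambda^3$.
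\end{proof}

Let $\fg$ be the Lie algebra of $\Gamma$. By Lemma~\ref{stabilizer}, it is the image of $\mathfrak{gl}_n(\CC)$.

\begin{lems}\label{prolongation}
Let $B\colon X_\CC\times X_\CC\to X_\CC$ be a symmetric bilinear map such that $B(\eta,\cdot)\in\fg$ for every $\eta$. Then $B=0$.
\end{lems}

\begin{proof}
By symmetry, $B(\eta,\zeta)\in\fg\eta\cap\fg\zeta$ for all $\eta$ and $\zeta$.

Let $n\geq 4$. A general pair $(\eta,\zeta)\in C\times C$ can be written as
\[
\eta=x_1\otimes(x_1\wedge x_2),\qquad\zeta=x_3\otimes(x_3\wedge x_4)
\]
for some basis $x_1,\dotsc,x_n$ of $V^*$. Every monomial that occurs in $\fg\eta$ has at least two of its three indices in $\{1,2\}$. Every monomial that occurs in $\fg\zeta$ has at least two of them in $\{3,4\}$. Hence $B(\eta,\zeta)=0$. By density $B$ vanishes on $C\times C$, so $B=0$.

Let $n=3$, so that $X_\CC=\mathfrak{sl}_3(\CC)$. By Example~\ref{rank-three}, we can write $B(\eta,\cdot)=\lambda(\eta)+\ad z(\eta)$ with linear maps $\lambda\colon X_\CC\to\CC$ and $z\colon X_\CC\to\mathfrak{sl}_3(\CC)$. For $\eta\in C$, the image of this operator lies in $\fg\eta$, which has dimension at most four. So $-\lambda(\eta)$ is an eigenvalue of $\ad z(\eta)$ of multiplicity at least four. The eight eigenvalues of $\ad z(\eta)$ include $0$ and are symmetric under change of sign, which forces $\lambda(\eta)=0$. As $C$ spans $X_\CC$, we get $\lambda=0$. The trilinear form $\tr(B(\eta,\zeta)\xi)$ is then symmetric in $\eta,\zeta$ and antisymmetric in $\zeta,\xi$, and such a form is zero.
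\end{proof}

\begin{lems}\label{arithmetic}
We have $\rho(\GL(n,\CC))\cap\GL(X_\Z)=\rho(\GL(n,\Z))$.
\end{lems}

\begin{proof}
Suppose that $h=\rho(g)\in\GL(X_\Z)$. Then $h$ maps rational flags to rational flags, so $g$ preserves the rational points of $\mathbb P(V^*)$ and is a multiple of a rational matrix. By the Smith normal form,
\[
h=\lambda\,\rho(g_1)\rho(D)\rho(g_2),
\]
where $\lambda\in\Q$, $g_1,g_2\in\GL(n,\Z)$, and $D$ is diagonal with positive rational entries $a_1,\dotsc,a_n$. The map $\lambda\rho(D)$ lies in $\GL(X_\Z)$. For the standard basis of $V^*$ and $i\neq j$, it has the rational eigenvalue $\lambda a_i^2a_j$ on $x_i\otimes(x_i\wedge x_j)$. These eigenvalues must be $\pm1$. Hence all the $a_i$ are equal, and $\lambda\rho(D)=\pm1=\rho(\pm I)$.
\end{proof}

\begin{lems}\label{affine}
Suppose that $\theta$ is generic and that $R(\theta')=cR(\theta)$ for some $c>0$. Then $c=1$ and $\theta'=h\theta+\beta$ for some $h\in\Gamma\cap\GL(X_\Z)$ and $\beta\in X_\Z$.
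\end{lems}

\begin{proof}
By Theorem~\ref{range-theorem}, the elements of $\cP$ have degree at most three. So evaluation at $\theta$ is an isomorphism $\cP\to R(\theta)$. By comparing ranks, evaluation at $\theta'$ is an isomorphism $\cP\to R(\theta')$. Hence there is a group automorphism $\Phi$ of $\cP$ with
\[
p(\theta')=c\,(\Phi p)(\theta)\qquad\text{for all }p\in\cP.
\]
Extend $\Phi$ linearly to $\CC\cP$, put $f=\Phi1$, and define a rational self-map of $X_\CC$ by
\[
\phi=(\Phi t_1/f,\dotsc,\Phi t_d/f).
\]
Then $cf(\theta)=1$ and $\phi(\theta)=\theta'$.

We first show that
\begin{equation}\label{composition}
\Phi p=f\cdot(p\circ\phi)\qquad\text{for all }p\in\CC\cP .
\end{equation}
This is clear for constants. Let $p\in\cP_k$ with $k\geq 1$, and recall that $p_i=\partial p/\partial t_i$ lies in $\Q\cP_{k-1}$. Evaluating Euler's identity $kp=\sum_it_ip_i$ at $\theta'$ and dividing by $c^2$, we see that
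\[
kf\,\Phi p-\sum_i(\Phi t_i)(\Phi p_i)
\]
vanishes at $\theta$. This is a rational polynomial of degree at most six, so it is zero. By induction on $k$, the sum equals $f^2\sum_i(t_ip_i)\circ\phi=kf^2\,(p\circ\phi)$, and \eqref{composition} follows.

Next we show that $\phi$ is affine. Applying \eqref{composition} to $\Phi^{-1}1$ and $\Phi^{-1}t_i$, we find that the rational map with components $\Phi^{-1}t_i/\Phi^{-1}1$ is a left inverse of $\phi$ on the set $\{f\neq0\}$. Thus the derivative $D\phi(\xi)$ is invertible whenever $f(\xi)\neq0$. Fix such a point $\xi$, and let $q\in\CC\cP_2$. By \eqref{composition} and the translation invariance of $\CC\cP$, the function
\[
\eta\longmapsto f(\xi+\eta)\,q\big(\phi(\xi+\eta)-\phi(\xi)\big)
\]
belongs to $\CC\cP$. Its quadratic part is $f(\xi)\,q\circ D\phi(\xi)$, which therefore lies in $\CC\cP_2$. So $D\phi(\xi)$ preserves $\CC\cP_2$, and Lemma~\ref{zero-set} gives $D\phi(\xi)\in\Gamma$. Differentiating with respect to $\xi$ shows that $B=D\phi(\xi)^{-1}D^2\phi(\xi)$ satisfies the hypothesis of Lemma~\ref{prolongation}. Hence $D^2\phi=0$, that is, $\phi(\xi)=h\xi+\beta$ with $h\in\Gamma$.

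Finally, apply \eqref{composition} to a nonzero $p\in\cP_3$, which exists by Example~\ref{rank-three}. Since $p\circ\phi$ has degree three and $\Phi p$ has degree at most three, $f$ is constant. Both $f=\Phi1$ and $1/f=\Phi^{-1}1$ are then integers, and $cf=1$ with $c>0$, so $f=c=1$. Thus $\Phi$ is composition with $\phi$. It preserves degrees, so it restricts to an automorphism of $\Z+\Z t_1+\dots+\Z t_d$. This means that $h\in\GL(X_\Z)$ and $\beta\in X_\Z$.
\end{proof}

We can now complete the proof of Theorem~\ref{rigidity}. Since $\theta$ is generic, $A_\theta$ is simple. If (i) holds, then $A_{\theta'}$ is simple as well, and $R(\theta')=cR(\theta)$ by Theorem~\ref{classification}(i). Lemmas~\ref{affine}, \ref{stabilizer} and~\ref{arithmetic} then give (iii), where for $n=3$ we use that transposition belongs to $\GL(X_\Z)$.

Points in the same orbit give isomorphic algebras. For $n=3$, the point $\theta^t$ is also generic, so $A_{\theta^t}\cong A_\theta$ by Example~\ref{transpose}. Thus (iii) implies (ii), and (ii) clearly implies (i).

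Lastly, suppose that $n=3$ and $\theta^t=\rho(g)\theta+\beta$ with $g\in\GL(3,\Z)$ and $\beta\in X_\Z$. As $\theta$ is generic, this system of linear relations holds identically. Then transposition equals $\rho(g)$, which contradicts Lemma~\ref{stabilizer}. \qed

\begin{thebibliography}{99}

\bibitem{EG} C.~Eckhardt and E.~Gillaspy. Irreducible representations of nilpotent groups generate classifiable $C^*$-algebras. \emph{M\"unster J. Math.}, 9:253--261, 2016.

\bibitem{EKM} C.~Eckhardt, C.~Kleski, and P.~McKenney. Classification of $C^*$-algebras generated by representations of the unitriangular group $UT(4,\Z)$. \emph{J. Funct. Anal.}, 271:1022--1042, 2016.

\bibitem{EM} C.~Eckhardt and P.~McKenney. Finitely generated nilpotent group $C^*$-algebras have finite nuclear dimension. \emph{J. Reine Angew. Math.}, 738:281--298, 2018.

\bibitem{ER} C.~Eckhardt and S.~Raum. $C^*$-superrigidity of 2-step nilpotent groups. \emph{Adv. Math.}, 338:175--195, 2018.

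\bibitem{EML} S.~Eilenberg and S.~MacLane. Cohomology theory in abstract groups. I. \emph{Ann. of Math.}, 48:51--78, 1947.

\bibitem{Elliott} G.~A. Elliott. On the $K$-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group. In \emph{Operator algebras and group representations, Vol.~I}, pages 157--184. Pitman, 1984.

\bibitem{FH} B.~Fu and J.-M. Hwang. Euler-symmetric projective varieties. \emph{Algebr. Geom.}, 7:377--389, 2020.

\bibitem{HKS} R.~H{\o}egh-Krohn and T.~Skjelbred. Classification of $C^*$-algebras admitting ergodic actions of the two-dimensional torus. \emph{J. Reine Angew. Math.}, 328:1--8, 1981.

\bibitem{IO} K.~Igusa and K.~E. Orr. Links, pictures and the homology of nilpotent groups. \emph{Topology}, 40:1125--1166, 2001.

\bibitem{Mathai} V.~Mathai. Heat kernels and the range of the trace on completions of twisted group algebras. With an appendix by I.~Chatterji. \emph{Contemp. Math.}, 398, 2006. arXiv:math/0606790.

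\bibitem{Nomizu} K.~Nomizu. On the cohomology of compact homogeneous spaces of nilpotent Lie groups. \emph{Ann. of Math.}, 59:531--538, 1954.

\bibitem{Nosaka} T.~Nosaka. Cocycles of nilpotent quotients of free groups. arXiv:1706.01189.

\bibitem{Omland} T.~{\AA}. Omland. $C^*$-algebras generated by projective representations of free nilpotent groups. \emph{J. Operator Theory}, 73:3--25, 2015. Numbering as in the July 2016 version of arXiv:1301.2942.

\bibitem{Omland-S} T.~Omland. Free nilpotent groups are $C^*$-superrigid. \emph{Proc. Amer. Math. Soc.}, 148:283--287, 2020.

\bibitem{Packer-H} J.~A. Packer. $C^*$-algebras generated by projective representations of the discrete Heisenberg group. \emph{J. Operator Theory}, 18:41--66, 1987.

\bibitem{Packer-N} J.~A. Packer. Twisted group $C^*$-algebras corresponding to nilpotent discrete groups. \emph{Math. Scand.}, 64:109--122, 1989.

\bibitem{Phillips} N.~C. Phillips. Every simple higher dimensional noncommutative torus is an AT algebra. arXiv:math/0609783.

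\bibitem{Rieffel} M.~A. Rieffel. $C^*$-algebras associated with irrational rotations. \emph{Pacific J. Math.}, 93:415--429, 1981.

\bibitem{Rordam} M.~R{\o}rdam. The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras. \emph{Internat. J. Math.}, 15:1065--1084, 2004.

\bibitem{Sigg} S.~Sigg. Laplacian and homology of free two-step nilpotent Lie algebras. \emph{J. Algebra}, 185:144--161, 1996.

\bibitem{TWW} A.~Tikuisis, S.~White, and W.~Winter. Quasidiagonality of nuclear $C^*$-algebras. \emph{Ann. of Math.}, 185:229--284, 2017.

\bibitem{Winter} W.~Winter. Nuclear dimension and $\mathcal Z$-stability of pure $C^*$-algebras. \emph{Invent. Math.}, 187:259--342, 2012.

\end{thebibliography}

\end{document}
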